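\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Res}{\mathrm{Res}}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}

\title{On Levi potentials in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A potential energy is called a Levi potential when every point lies on a solution of Newton's equation along which the potential is constant. Bolle, Mazzucchelli and Venturelli proved that the analytic Levi potentials of the plane are radial, and left the higher dimensions open. We prove that an analytic Levi potential on $\R^3$ is radial as soon as one of its level sets has a compact connected component, and that a locally defined one is radial near any strict local minimum. No relation is assumed between the solutions through different points. Both statements fail in every dimension larger than three. Without compactness, spheres and cylinders are not the only possibilities: we construct analytic Levi potentials on $\R^3$ whose only continuous symmetry is a screw motion. The rigidity rests on the fact that a compact regular level surface can be filled with solutions of one and the same speed.
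\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider Newton's equation $\ddot q=-\nabla U(q)$ for a smooth potential $U$ on an open subset of $\R^n$. Following Bolle, Mazzucchelli and Venturelli \cite{BMV}, we call a maximal solution a \emph{level orbit} if $U$ is constant along it, and we call $U$ a \emph{Levi potential} if its level orbits cover its domain. The name refers to Mark Levi, who in 2003 raised the problem of describing these functions on the plane. A function is \emph{radial} if it depends only on the distance from some point. Non-decreasing radial functions are Levi potentials, thanks to their circular orbits. By \cite[Theorem~B]{BMV}, all analytic Levi potentials on $\R^2$ are radial. That paper leaves open which rigidity and flexibility results hold in higher dimension.

For $n\geq4$ there is no such rigidity. On $\R^2\times\R^{n-2}$, take
\begin{equation}\label{e:dim4}
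U(x,y)=F(\|x\|^2,\|y\|^2),
\end{equation}
where $F$ has positive partial derivatives. We obtain a level orbit through any point by letting $x$ and $y$ rotate with angular velocities $\sqrt{2\partial_1F}$ and $\sqrt{2\partial_2F}$. In particular, $\|x\|^2+2\|y\|^2$ is a proper Levi potential that is not radial. Our main theorem treats the remaining dimension.

\begin{MainThm}\label{t:global}
Let $U:\R^3\to\R$ be an analytic Levi potential. If some level set of $U$ has a compact connected component, then $U$ is radial.
\end{MainThm}

Thus the proper analytic Levi potentials on $\R^n$ are all radial if and only if $n\leq3$. At the bottom of a potential well, however degenerate, the rigidity is even local.

\begin{MainThm}\label{t:local}
An analytic Levi potential on an open subset of $\R^3$ is radial in a neighborhood of each of its strict local minima.
\end{MainThm}

In the plane, a compact level curve of an analytic function encloses a strict local extremum \cite[Corollary~3.11]{BMV}. This is false in space, and Theorem~\ref{t:global} needs a global argument in addition to Theorem~\ref{t:local}. Indeed, the squared distance from any analytic knot is an analytic Levi potential on a tubular neighborhood of the knot, with the meridian circles as level orbits. By making it constant outside a thin tube and radial far away, we also see that Theorem~\ref{t:global} fails for smooth potentials.

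The Levi potential $x^2+y^2$ shows that the compactness assumption in Theorem~\ref{t:global} is needed. One might expect that the level surfaces of an analytic Levi potential on $\R^3$ are always concentric spheres or coaxial cylinders. Our last theorem disproves this.

\begin{MainThm}\label{t:helical}
For every small $\epsilon\neq0$ there is an analytic Levi potential $U:\R^3\to\R$ whose critical set is the $z$-axis and which, in cylindrical coordinates $(r,\theta,z)$, is a function of $r$ and $\theta-z$ of the form
\[
U=\tfrac12r^2-\epsilon\, r^5\cos(\theta-z)+O(r^6)\qquad\text{as }r\to0.
\]
In particular, the only continuous symmetry of $U$ is a screw motion.
\end{MainThm}

The planar theory relies on the fact that a level curve carries only one level orbit, up to orientation. This forces the level curves to move by the inverse curvature flow, to which the rigidity theorem of Risa and Sinestrari \cite{RS} applies. A level surface, instead, is covered by infinitely many level orbits. They may cross each other and have different speeds, and no evolution equation is available. Our starting point is that the directions of the level orbits are roots of a binary cubic form. By factoring this form over the field of meromorphic functions, we show that the compact level surfaces are filled by level orbits of a single speed. This suffices to compare them with expanding spheres, and a blow-up then gives Theorem~\ref{t:local}. The same algebraic structure allows us to continue a family of compact level surfaces across critical values until it exhausts $\R^3$. This rules out knots of minima, and gives Theorem~\ref{t:global}.

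The closest results in dimension three that we know concern steady Euler flows whose pressure is constant along the streamlines. Such a pressure is a Levi potential. Gavrilov constructed flows of this kind near a circle \cite{Ga1} and near a helix \cite{Ga2}. Rovenski and Sharafutdinov \cite{RSh} described them through the geodesics of the level surfaces, which is also our point of view. Peralta-Salas and Slobodeanu \cite{PS} proved that the analytic ones in a bounded domain are axisymmetric, under suitable boundary conditions. In all these works the level orbits are the integral curves of a divergence-free vector field, and the equations are overdetermined. We assume neither incompressibility nor any continuous choice of level orbits. On a sphere, no continuous choice of their velocities exists.

We do not settle whether a smooth proper Levi potential on $\R^3$ with only one critical point is radial. Proposition~\ref{p:round} gives a local answer when the minimum has finite order and each level is filled at a single speed.

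\subsection{Organization of the paper}
Section~\ref{s:geodesics} studies the geodesics of the level surfaces. It describes the speeds of the level orbits (Proposition~\ref{p:speed}), their behavior at critical points (Proposition~\ref{p:critical}), and the cubic form near a curve of minima (Lemma~\ref{l:tube}). Section~\ref{s:Levi} contains the proofs of Theorems~\ref{t:local}, \ref{t:global} and~\ref{t:helical}, in this order.

\section{Geodesics of the level surfaces}\label{s:geodesics}

\subsection{Level directions}\label{ss:directions}
Let $U$ be a smooth function on a connected open set $O\subset\R^3$. We write $\crit(U)$ and $\reg(U)$ for the sets of its critical and regular points. For $x\in\reg(U)$, the plane $T_x:=\nabla U(x)^\perp$ carries the quadratic forms
\[
I(e):=\|e\|^2,\qquad
Q_x(e):=\frac{\nabla^2U(x)[e,e]}{\|\nabla U(x)\|^2}=\frac{\II_x(e,e)}{\|\nabla U(x)\|},
\]
where $\II$ is the second fundamental form of the level surface. The geodesics of the level surfaces satisfy
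\begin{equation}\label{e:geodesic}
\ddot q=-Q(\dot q)\,\nabla U(q).
\end{equation}
Hence, within $\reg(U)$, the level orbits are the geodesics with $Q(\dot q)\equiv1$; compare \cite[Section~2]{RSh}. For any point $x_0$, equation \eqref{e:geodesic} gives
\begin{equation}\label{e:virial}
\tfrac12\tfrac{d^2}{ds^2}\|q-x_0\|^2=\|\dot q\|^2-Q(\dot q)\,\langle q-x_0,\nabla U(q)\rangle.
\end{equation}

\begin{Lemma}\label{l:farthest}
Let $U$ be a Levi potential, and let $x\in\reg(U)$ be a local maximum of the distance from $x_0$ on its level surface. Then $\nabla U(x)$ is a positive multiple of $x-x_0$, the form $Q_x$ is positive definite, and the speed $v$ of any level orbit through $x$ satisfies $v^2\leq\langle x-x_0,\nabla U(x)\rangle$.
\end{Lemma}

\begin{proof}
The vectors $\nabla U(x)$ and $x-x_0$ are parallel. By \eqref{e:virial}, we have $\|e\|^2\leq Q_x(e)\langle x-x_0,\nabla U(x)\rangle$ for all $e\in T_x$. Apply this first to the velocity of a level orbit, and then to an arbitrary $e$.
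\end{proof}

By a \emph{closed level} we mean a compact connected component of a level set that is contained in $\reg(U)$. It has a neighborhood foliated by closed levels. For a Levi potential, Lemma~\ref{l:farthest} shows that $\nabla U$ points out of the compact region bounded by a closed level, and that $Q$ is positive definite at some point of the level. We say that a closed level is \emph{filled at speed $v$} if each of its points lies on a level orbit of speed $v$.

For the rest of this section $U$ is analytic and non-constant. We use freely the basic facts of real analytic geometry \cite{BM,Lo}. Analytic sets can be stratified and triangulated, compact analytic curves have finite length, and $U$ has finitely many critical values on any compact set.

For $j\geq3$ and $e\in T_x$, let $q$ be the geodesic with $q(0)=x$ and $\dot q(0)=e$, and set
\[
C_j(e):=\tfrac{d^{j-2}}{ds^{j-2}}\big|_{s=0}\,Q(\dot q(s)),\qquad C:=C_3.
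\]
By \eqref{e:geodesic}, $C_j$ is a form of degree $j$ whose coefficients are analytic functions divided by powers of $\|\nabla U\|^2$. We call a unit vector $e\in T_x$ a \emph{level direction} if $Q$ is constant along its geodesic, that is, if $C_j(e)=0$ for all $j\geq3$. A unit vector $e\in T_x$ is tangent to a level orbit of speed $v$ if and only if it is a level direction with $Q(e)=v^{-2}$.

Let $\M$ be the field of fractions of the ring of analytic functions on $O$. A property holds at \emph{generic} points if it holds outside the zero set of a non-zero analytic function. We always include $\crit(U)$ in this exceptional set. A closed level is generic if it is not contained in the exceptional set. Generic levels are dense in any foliation by closed levels.

The next two propositions are proved in Section~\ref{ss:proofs}.

\begin{Prop}\label{p:speed}
Let $U$ be an analytic Levi potential that has a closed level, and assume that $C\not\equiv0$. There is a monic polynomial $p\in\M[\lambda]$ of degree at most three with the following properties.
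\begin{itemize}
\item[(i)] Each coefficient $a$ of $p$ satisfies $da\wedge dU=0$.
\item[(ii)] At a generic point $x$, the roots of $p_x$ are simple and at least one is real. Each real root is the value of $Q_x$ at a level direction.
\item[(iii)] If $\deg p=3$ and $x$ is generic, then $p_x(Q_x(e))=0$ for every unit vector $e\in T_x$ with $C(e)=0$.
\item[(iv)] On a generic closed level, the coefficients of $p$ are constant. Each real root $\lambda$ is positive there, and the level is filled at speed $\lambda^{-1/2}$.
\end{itemize}
\end{Prop}

In the plane, a level orbit through a regular point never reaches a critical one \cite[Lemma~3.5]{BMV}. The following substitute is enough for our purposes. Its proof ends with the same linearization argument.

\begin{Prop}\label{p:critical}
Let $u$ be a non-constant analytic function on a ball $B\subset\R^3$ such that every point lies on a level orbit of unit speed. There is a dense open set $B'\subset B$ with the following property. Let $q_j:[-\epsilon,\epsilon]\to B$ be arcs of level orbits of unit speed, with $q_j(0)\in B'$, converging in $C^1$ to $q:[-\epsilon,\epsilon]\to B$. If $q(0)\in\crit(u)$, then $q$ is a straight segment.
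\end{Prop}

\subsection{Proofs of the propositions}\label{ss:proofs}
We begin with the local constancy of the speed. For Euler flows, a similar statement is proved in \cite[Lemma~3.1]{PS}, also by means of periodic orbits.

\begin{Lemma}\label{l:speed}
Assume that $C\not\equiv0$. Let $V$ be an analytic vector field on an open set whose points all lie on closed levels. If each $V(x)$ is the velocity of a level orbit through $x$, then $d\|V\|\wedge dU=0$.
\end{Lemma}

\begin{proof}
Otherwise, there is a small analytic surface $D$ on which $(c,v):=(U,\|V\|)$ are coordinates ranging in a rectangle, and on which $C_x\neq0$. We claim that, for fixed $c$, the orbit with initial condition $(x,V(x))$, $x\in D$, is periodic for all but at most three values of $v$.

These orbits lie on one closed level $\Sigma$. The claim is clear if $\Sigma$ is a round sphere. If it is not, it has a non-umbilic point $y$ with $C_y\neq0$. The resultant $\Res(Q_x-\lambda I,C_x)$, computed in an orthonormal basis of $T_x$, is analytic in $x\in\Sigma$ and is a polynomial of degree at most three in $\lambda$. This polynomial is non-zero at $x=y$, because $Q_y$ and $I$ have no common complex root. So, with at most three exceptions for $v$, the set
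\[
\{x\in\Sigma\mid \Res(Q_x-v^{-2}I,C_x)=0\}
\]
is a compact analytic set of dimension at most one, and has finite length. It contains every level orbit of speed $v$ in $\Sigma$. A non-periodic complete geodesic has only transverse self-intersections, hence countably many, and its image has infinite length. This proves the claim.

The pairs $(x,T)\in D\times(0,\infty)$ such that the orbit of $(x,V(x))$ is $T$-periodic form an analytic set, whose projection to $D$ has full measure. By Sard's theorem, one of its strata submerses to $D$ at some point. We thus obtain a smooth family of periodic level orbits $q$, with periods $T(c,v)$, parametrized by an open set of values $(c,v)$. The first variation of their length $L=vT$ is
\[
dL=-\frac1v\int_0^T\langle\ddot q,dq\rangle\,ds
=\frac1v\int_0^T\langle\nabla U(q),dq\rangle\,ds=\frac Tv\,dc .
\]
Hence $d\log L=v^{-2}dc$. This is absurd, since the form $v^{-2}dc$ is not closed.
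\end{proof}

Choose coordinates with $\partial_3U\not\equiv0$. The vector fields $E_1=(\partial_3U,0,-\partial_1U)$ and $E_2=(0,\partial_3U,-\partial_2U)$ form a basis of $T_x$ at generic points. In this basis, $I$, $Q$ and the $C_j$ are binary forms over $\M$. For any family of such forms with coefficients analytic on $\reg(U)$, the common roots at a generic point are exactly the roots of their greatest common divisor over $\M$. One inclusion follows from B\'ezout's identity for a finite subfamily, and the other from Euclidean division.

\begin{proof}[Proof of Proposition~\ref{p:speed}]
The greatest common divisor of the $C_j$ has degree at most three. It has a real root at every generic point, since $U$ is a Levi potential. If it has a linear factor over $\M$, let $\Gamma$ be such a factor. Otherwise it is irreducible, and we let $\Gamma$ be the divisor itself. In both cases, at a generic point, the roots of $\Gamma_x$ are simple, one of them is real, and the real ones give level directions. In particular $\Gamma$ is coprime to $I$, which is irreducible and has no real root.

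Let $p$ be the minimal polynomial over $\M$ of the value of $Q/I$ at a root of $\Gamma$. At a generic point, the roots of $p_x$ are simple, and they are the values of $Q_x/I$ at the complex roots of $\Gamma_x$. Since $\deg p$ divides $\deg\Gamma\leq3$, either $\deg p=1$ or $\deg p=\deg\Gamma$. In the first case (ii) is clear. In the second, $Q_x/I$ is a bijection from the roots of $\Gamma_x$ to those of $p_x$. It commutes with complex conjugation, and (ii) follows. If $\deg p=3$, then $\Gamma$ is proportional to $C$, which gives (iii).

Take a generic point on a closed level at which $Q$ is positive definite. Near it, a real root of $\Gamma$ defines an analytic vector field $V$ with $Q(V)=1$, as in Lemma~\ref{l:speed}. The function $\lambda_0:=\|V\|^{-2}$ then satisfies $p(\lambda_0)=0$ and $E_i\lambda_0=0$. Therefore $\lambda_0$ is a root of the polynomial $E_ip\in\M[\lambda]$ obtained by differentiating the coefficients of $p$. Since $p$ is monic and irreducible, $E_ip=0$. This is (i).

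A generic closed level $\Sigma$ is a connected analytic surface, so by (i) the coefficients of $p$ are constant on it. By (ii), a real root $\lambda$ is the value of $Q$ at a level direction over each point of a dense subset of $\Sigma$. As $Q$ is positive definite on a non-empty open subset of $\Sigma$, we have $\lambda>0$. The level orbits of speed $\lambda^{-1/2}$ cover a dense closed subset of $\Sigma$, and (iv) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:critical}]
Here the forms are those of $u$. Put $A:=Q-I$, so that the directions of the level orbits of unit speed are the common real roots of $A,C_3,C_4,\dots$ If $A\equiv0$, take $B'=B$. Otherwise, let $\Gamma$ be the greatest common divisor of these forms. Let $B'$ be the complement of the zero set of a non-zero analytic function, chosen so that $\Gamma_x$ is defined, is non-zero, and has exactly these real roots for $x\in B'$. Then $\Gamma$ has degree one or two, and all its roots are real over $B'$.

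Suppose that $q(0)\in\crit(u)$ and that $q$ is not straight. Then the analytic function $\|\nabla u\circ q\|^2$ is not constant. We claim that $q$ contains a regular point $x_1=q(s_1)$ at which $A$ and $C$ do not both vanish. Write $\kappa=\|\nabla u\|$. If both forms vanished along a regular arc of $q$, then on that arc we would have
\[
\II=\kappa I,\qquad (\nabla_e\II)(e,e)=d\kappa(e)\|e\|^2\quad\text{for all }e\in T_{q(s)}.
\]
Let $b\in T_{q(s)}$ be a unit vector orthogonal to $\dot q$. Differentiating the first identity along the arc gives $(\nabla_{\dot q}\II)(b,b)=d\kappa(\dot q)$. The tensor $\nabla\II$ is symmetric by the Codazzi equations, so polarizing the second identity gives $3(\nabla_{\dot q}\II)(b,b)=d\kappa(\dot q)$. Hence $\kappa$ would be constant on the arc, a contradiction. The claim follows. It implies that $A\not\equiv0$, since $A\equiv0$ would give $C\equiv0$.

Near $x_1$, write the forms in an analytic orthonormal frame of the planes $T_x$. The ring of analytic germs at $x_1$ is factorial, so we can rescale $\Gamma$ to have coprime analytic coefficients. By Gauss's lemma it then divides $A$ and $C$ with analytic quotients, and therefore $\Gamma_{x_1}\neq0$. The roots of $\Gamma_x$ thus depend continuously on $x$ near $x_1$. As $B'$ is dense, they are all real and tangent to level orbits of unit speed. Moreover $\dot q(s_1)$ is a root of $\Gamma_{x_1}$, because each $q_j$ stays in $B'$ except at finitely many times.

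Along the line $x(\delta)=x_1+\delta\nabla u(x_1)$ the roots are Lipschitz in $\delta$. Indeed, in degree two the discriminant is a non-negative analytic function of $\delta$, so its square root is Lipschitz. We get level orbits $q^\delta$ with $q^\delta(s_1)=x(\delta)$ and $\dot q^\delta(s_1)=\dot q(s_1)+O(\delta)$. Then $q^\delta(0)=q(0)+O(\delta)$. Since $q(0)$ is a critical point,
\[
u(x(\delta))-u(x_1)=u(q^\delta(0))-u(q(0))=O(\delta^2).
\]
This contradicts $\nabla u(x_1)\neq0$.
\end{proof}

\subsection{Support functions near a curve of minima}
The next lemma will exclude both $C\equiv0$ and $\deg p=3$ in the presence of a knot of minima. We need Puiseux's theorem with parameters, due to Paw\l ucki \cite{Pa}, in the following form. If $h(c,\xi)$ is a bounded subanalytic function on the product of $(0,c_0)$ with an open box, then there are a smaller open box and an integer $N\geq1$ for which $h$ is an analytic function of $(c^{1/N},\xi)$ near $c=0$.

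\begin{Lemma}\label{l:tube}
Let $U\geq0$ be an analytic function whose zero set is an analytic arc that is not straight. Every neighborhood of the arc contains a non-empty open set of regular points $x$ at which $C_x$ is non-zero and has a root $e$ with $Q_x(e)<0$.
\end{Lemma}

\begin{proof}
Choose Euclidean coordinates $(y,z)\in\R^2\times\R$ in which a piece of the arc is a graph $y=\gamma(z)$ with $\gamma_{zz}\neq0$. Let $n=(\cos\phi,\sin\phi)$. Primes denote derivatives in $\phi$. We set
\[
\tau:=\langle\gamma_z,n\rangle,\qquad \kappa:=\langle\gamma_{zz},n\rangle.
\]
For small $c>0$, let $H(c,\phi,z)$ be the maximum of $\langle y,n\rangle$ over the points $y$ near $\gamma(z)$ with $U(y,z)\leq c$. The function $h:=H-\langle\gamma,n\rangle$ is subanalytic and positive, and it tends to $0$ with $c$. We restrict $(\phi,z)$ to a box on which $\kappa>0$ and $h$ is analytic in $(c^{1/N},\phi,z)$.

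The maximum is attained at $y=Hn+H'n'$, and $U(y,z)=c$. Differentiating this identity in $c$ shows that $\nabla_yU\neq0$, so $\nabla_yU$ is a positive multiple of $n$. It follows that
\[
\rho:=H+H''=h+h''>0,\qquad \nabla U=(n,-H_z)/h_c,
\]
and that $(c,\phi,z)$ are coordinates on an open subset of $\reg(U)$. After shrinking the box, $c^{-a}h$ and $c^{-b}\rho$ are positive analytic functions of $(c^{1/N},\phi,z)$ up to $c=0$, for some $0<a\leq b$. Their values $h_0$ and $\rho_0$ at $c=0$ satisfy
\begin{equation}\label{e:h0}
h_0+h_0''=\rho_0\quad\text{or}\quad h_0+h_0''=0,
\end{equation}
according to whether $a=b$ or $a<b$.

A curve in a level surface has $\dot y=(\rho\dot\phi+H_z'\dot z)n'+H_z\dot z\,n$. With $\sigma:=\sqrt\rho\,\dot\phi$, we find
\[
Q=h_c\,\mathcal N,\qquad \mathcal N:=\frac{\sigma^2-H_{zz}\dot z^2}{1+H_z^2}.
\]
The geodesic equation \eqref{e:geodesic} gives $\ddot z=\mathcal NH_z$ and $\langle\ddot y,n'\rangle=0$. The latter reads
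\[
\tfrac d{ds}(\sqrt\rho\,\sigma)+\rho_z\dot\phi\dot z+H_{zz}'\dot z^2+H_zH_z'\,\mathcal N=0.
\]
We evaluate at the tangent vector with $\dot z=1$ and given $(\phi,z,\sigma)$, and let $c\to0$. Then $H_z\to\tau$ and $H_{zz}\to\kappa$, together with their derivatives in $(\phi,z)$, and
\[
\sqrt\rho\,\dot\sigma\longrightarrow-\frac{\rho_0'}{2\rho_0}\sigma^2-\kappa'-\frac{\tau\tau'}{1+\tau^2}(\sigma^2-\kappa).
\]
Since $C$ is the derivative of $Q$ along the geodesic, we obtain, with $f:=h_0/(1+\tau^2)^2$,
\begin{equation}\label{e:limitC}
\frac{\sqrt\rho\,(1+H_z^2)}{h_c}\,C\longrightarrow
\sigma^3\Big(\log\frac f{\rho_0}\Big)'-\sigma\kappa\,\big(\log(f\kappa^3)\big)'.
\end{equation}

Fix $z$, and suppose that this limit vanishes for all $(\phi,\sigma)$. Then $\rho_0$ is a constant multiple of $\kappa^{-3}$, and $h_0$ is a positive constant multiple of $(1+\tau^2)^2\kappa^{-3}$. These are meromorphic functions of $\phi\in\R$. At a zero of $\kappa$, the function $h_0+h_0''$ has a pole of order five, whereas $\rho_0$ has a pole of order three. This contradicts \eqref{e:h0}.

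So, for some $\phi$, the limit \eqref{e:limitC} is a non-zero odd polynomial in $\sigma$. It takes opposite signs at $\pm\sigma_0$ for some $\sigma_0\in(0,\sqrt\kappa)$. For small $c$, the form $C$ therefore changes sign along the segment $\dot z=1$, $|\sigma|\leq\sigma_0$, on which $Q<0$. This is an open condition on the base point.
\end{proof}

\section{Levi potentials}\label{s:Levi}

\subsection{Strict local minima}
Let $\Sigma_c\subset U^{-1}(c)$ be a smooth family of closed levels of a smooth Levi potential, all enclosing the origin. The functions
\[
r(c):=\min_{x\in\Sigma_c}\|x\|,\qquad R(c):=\max_{x\in\Sigma_c}\|x\|
\]
are locally Lipschitz and strictly increasing.

\begin{Lemma}\label{l:radii}
If $\Sigma_c$ is filled at speed $v$, and $x,y\in\Sigma_c$ have norms $R(c)$ and $r(c)$ respectively, then
\begin{equation}\label{e:speedbounds}
0<\langle y,\nabla U(y)\rangle\leq v^2\leq\langle x,\nabla U(x)\rangle.
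\end{equation}
If moreover $r$ and $R$ are differentiable at $c$, then
\begin{equation}\label{e:radii}
R'(c)/R(c)\leq v^{-2}\leq r'(c)/r(c).
\end{equation}
The set of values $c$ for which $\Sigma_c$ is filled at some speed is closed.
\end{Lemma}

\begin{proof}
The gradient is radial and points outward at $x$ and $y$, so \eqref{e:speedbounds} follows from \eqref{e:virial}. Following the levels along the rays through $x$ and $y$, we find $R'(c)=\|\nabla U(x)\|^{-1}$ and $r'(c)=\|\nabla U(y)\|^{-1}$. This gives \eqref{e:radii}. The last assertion holds because the speeds are locally bounded by \eqref{e:speedbounds}, and limits of level orbits are level orbits.
\end{proof}

Assume now that $U(0)=0$, and that $U>0$ and $\nabla U\neq0$ on a punctured closed ball around the origin. For small $c>0$, the sublevel set $K_c:=\{U\leq c\}$ in this ball is a compact manifold. It is contractible, since the gradient flow retracts it into a small ball contained in it. Its boundary $\Sigma_c$ is therefore diffeomorphic to a sphere.

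\begin{Prop}\label{p:round}
Let $U$ be a smooth function near the origin of $\R^3$, with no critical point other than the origin. Assume that $U(0)=0$ and $U(x)\geq\|x\|^m$ for some $m$. If, for every small $c>0$, the level $\Sigma_c$ is filled at some speed $v(c)$, then $U$ is radial near the origin.
\end{Prop}

\begin{proof}
Let $P\geq0$ be the first non-zero homogeneous term in the Taylor series of $U$, and let $k\geq2$ be its degree. We have $r(c)=O(c^{1/k})$ and $\langle y,\nabla U(y)\rangle=kU(y)+O(\|y\|^{k+1})$. By \eqref{e:speedbounds},
\begin{equation}\label{e:lower}
v(c)^2\geq(k+o(1))\,c>c\qquad\text{for small }c.
\end{equation}

\emph{Step 1: the zero set of $P$ is the origin or a finite union of lines.}
Put $\theta:=2^{-1/(2m)}$. Since $R(c)\leq c^{1/m}$, there is a sequence $c_j\to0$ with
\begin{equation}\label{e:doubling}
R(c_j/2)\leq\theta R(c_j).
\end{equation}
The integral of $R'/R$ over $[c_j/2,c_j]$ is then at least that of $1/(2mc)$. By \eqref{e:radii}, some $b_j$ in this interval satisfies $v(b_j)^2\leq2mb_j$. Along a subsequence, $v(b_j)/\sqrt{b_j}$ converges to some $\nu\geq1$. The rescaled potentials $b_j^{-1}U(b_j^{1/k}x)$ converge to $P$ in $C^\infty_{\mathrm{loc}}$, and their level $1$ is filled at speed $v(b_j)/\sqrt{b_j}$. Hence every point of the regular level set $P^{-1}(1)$ lies on a level orbit of $P$ of speed $\nu$. By homogeneity, wherever $P>0$ there is a unit vector $e\perp\nabla P$ with
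\[
\nu^2P\,\nabla^2P[e,e]=\|\nabla P\|^2 .
\]
If $P^{-1}(0)$ had dimension two, then near one of its points we would have $P=g^l$, with $g$ analytic and $\nabla g\neq0$. The last equation would become $\nu^2g\,\nabla^2g[e,e]=l\|\nabla g\|^2$, which fails as $g\to0$. So $P^{-1}(0)$ is an algebraic cone of dimension at most one.

\emph{Step 2: $P$ vanishes only at the origin.}
Otherwise $U=O(\|x\|^{k+1})$ along a line, and therefore $c/R(c)^k\to0$. For $x\in K_c$ we have $P(x/R(c))\leq c/R(c)^k+O(R(c))$. Writing $R_j:=R(c_j)$, we infer that $K_{c_j}$ lies within distance $o(R_j)$ of $P^{-1}(0)$. For large $j$, the set $K_{c_j}\cap\{\|x\|\geq\theta R_j\}$ thus splits into disjoint compact pieces, one near each ray of $P^{-1}(0)$.

Let $D$ be a piece containing a point of norm $R_j$, and let $x_0$ be the point of norm $\theta R_j$ on its ray. By \eqref{e:doubling}, we have $c_j/2\leq U\leq c_j$ on $D$. The maximum over $D$ of
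\[
\Phi(x):=\|x-x_0\|/U(x)
\]
is at least $(1-\theta)R_j/c_j$, whereas $\Phi=o(R_j/c_j)$ at the points of $D$ of norm $\theta R_j$. For large $j$, the maximum is therefore attained at a point $x$ near which $D$ coincides with $K_{c_j}$. This point is a local maximum of the distance from $x_0$ on its level surface, and Lemma~\ref{l:farthest} applies. In particular, moving from $x$ toward $x_0$ keeps us in $D$, and so cannot increase $\Phi$. We obtain
\[
v(U(x))^2\leq\langle x-x_0,\nabla U(x)\rangle\leq U(x),
\]
which contradicts \eqref{e:lower}.

\emph{Step 3: conclusion.}
The surface $P^{-1}(1)$ is now compact. Along its level orbits of speed $\nu$, identity \eqref{e:virial} reads $\frac12\frac{d^2}{ds^2}\|q\|^2=\nu^2-k$. Since $\|q\|$ is bounded, it is constant. Such an orbit through a point of maximal norm therefore consists of points of maximal norm. The force $-\nabla P$ is central along it, so the orbit is a circle centered at the origin. The same holds for a point of minimal norm. In $\R^3$, two circles centered at the origin meet a common ray, and each ray meets $P^{-1}(1)$ only once. Hence the two radii agree, and $P$ is radial.

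It follows that $R(c)/r(c)\to1$ as $c\to0$. This ratio is at least $1$, and it is non-increasing by \eqref{e:radii}. Therefore $R\equiv r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
We may assume that the minimum is the origin and that $U(0)=0$. By analyticity the origin is an isolated critical point, and \L ojasiewicz's inequality gives $U(x)\geq\|x\|^m$ near it for some $m$. By Proposition~\ref{p:round}, it suffices to show that each $\Sigma_c$ is filled at some speed.

If $C\not\equiv0$, this follows from Proposition~\ref{p:speed}(ii),(iv) and the last assertion of Lemma~\ref{l:radii}. If $C\equiv0$, every unit tangent vector is a level direction. The sphere $\Sigma_c$ has an umbilic point $x$. There $Q_x=\lambda I$, with $\lambda>0$ because $x$ lies on a level orbit. All the geodesics of speed $\lambda^{-1/2}$ issuing from $x$ are level orbits, and they cover $\Sigma_c$.
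\end{proof}

\subsection{Continuation of the closed levels}
We need a real version of a classical factorization property of first integrals; compare \cite{MM}. We include the short proof.

\begin{Lemma}\label{l:factor}
Let $w$ be a non-zero analytic germ vanishing at $x_0$. Assume that neither $w$ nor $-w$ is a power, with exponent at least two, of an analytic germ. Then every meromorphic germ $a$ with $da\wedge dw=0$ is a meromorphic function of $w$.
\end{Lemma}

\begin{proof}
Take a short open segment ending at $x_0$ on which $w$, its derivative along the segment, and the denominator of $a$ do not vanish. We may assume that $w>0$ on it. Along the segment we have $a=f(w^{1/N})$, with $f$ meromorphic at $0$ and $N$ minimal. Since $da\wedge dw=0$, the same identity holds near the segment. Let $\mathcal L$ be the field of germs of meromorphic functions of $w$. By minimality, $f(w^{1/N})$ has $N$ distinct conjugates over $\mathcal L$, so it generates $\mathcal L(w^{1/N})$. Thus $w^{1/N}=\sum_ir_i(w)a^i$ near the segment, with $r_i\in\mathcal L$. The right-hand side is a meromorphic germ at $x_0$ whose $N$-th power is $w$. By factoriality it is analytic, and hence $N=1$.
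\end{proof}

\begin{Prop}\label{p:contractible}
In the setting of Proposition~\ref{p:speed}, assume that $U$ is defined on the whole of $\R^3$ and that $\deg p\leq2$. Then every closed level bounds a contractible compact region.
\end{Prop}

\begin{proof}
We call \emph{shell} an open set $W\subset\R^3$ together with a proper analytic submersion $u:W\to(t_0,T)$, with connected fibers $S_t$, such that at generic points
\begin{equation}\label{e:shell}
du=\lambda\,dU,\qquad p(\lambda)=0 .
\end{equation}
The form $Q$ of a function $u$ satisfying \eqref{e:shell} is that of $U$ divided by $\lambda$. By Proposition~\ref{p:speed}(ii), generic points, and hence all points, lie on level orbits of $u$ of unit speed. In a shell, the surfaces $S_t$ therefore bound an increasing family of compact regions $K_t$. Moreover $U=c\circ u$ for an analytic function $c$, which is strictly increasing by Proposition~\ref{p:speed}(iv).

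It suffices to treat a generic closed level. It is a fiber of a shell: by (i) and (ii), near it $p$ has a real root that is an analytic function of $U$, and we take for $u$ a primitive of this function. We extend the shell outward until $T$ is maximal, and place the origin inside the given level. By \eqref{e:radii} for the potential $u$, the radii of the outer surfaces $S_t$ satisfy $R'\leq R$ and $r'\geq r$ almost everywhere. If $T=\infty$, the regions $K_t$ thus exhaust $\R^3$. Each of them is then a deformation retract of $\R^3$, and we are done.

Suppose that $T<\infty$. Then $\Omega:=\bigcup_tK_t$ is a bounded connected open set. Its boundary $S=\bigcap_t\overline{u^{-1}(t,T)}$ is compact and connected. Near $S$, the sets $\Omega$ and $W$ coincide. With $c_*:=\lim_{t\to T}c(t)$, we have $U=c_*$ on $S$ and $U<c_*$ on $W$. We shall extend the shell across $S$, contradicting the maximality of $T$.

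\emph{Step 1: the form of $u$ near a point $x_0\in S$.}
Write $U-c_*=\pm w^m$, with $w$ an analytic germ at $x_0$ and $m$ maximal. Changing the sign of $w$ if necessary, we have $U=c_*-w^m$, and $W\cap\{w>0\}$ accumulates at $x_0$. On $W$, near $x_0$,
\[
u=\varphi(|w|),\qquad\text{where }\varphi(w):=c^{-1}(c_*-w^m).
\]
The function $\varphi$ is analytic for small $w>0$, since $U$ has finitely many critical values on $\overline\Omega$. By Lemma~\ref{l:factor}, the roots of $p$ near $x_0$ are $a(w)\pm\sqrt{\Delta(w)}$, where $a$ and $\Delta$ are meromorphic functions of one variable, and $\Delta=0$ if $\deg p=1$. By \eqref{e:shell} and analytic continuation,
\[
\varphi'(w)=-mw^{m-1}\lambda(w),\qquad\lambda(w)=a(w)\pm\sqrt{\Delta(w)},
\]
for all small $w>0$, with a fixed sign. Both roots are positive on generic closed levels, so $0\leq\sqrt{\Delta}<a$ for small $w>0$. If $\Delta$ is zero or has even order at $0$, then $\lambda$ is meromorphic. If $\Delta$ has odd order, then $\Delta/a^2\to0$, and so $\lambda/a\to1$. In both cases $\varphi'$ is asymptotic to a non-zero multiple of an integer power of $w$. As $T<\infty$, the function $\varphi$ is bounded and the exponent is non-negative. Hence
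\[
\beta:=\lim_{w\to0^+}\varphi'(w)\quad\text{is finite.}
\]

\emph{Step 2: $u$ extends analytically near $x_0$.}
Let $q_j:\R\to W$ be level orbits of $u$ of unit speed with $q_j(0)\to x_0$. Step~1 applies at every point of $S$, so $\nabla u$ is bounded near $S$. A subsequence of the $q_j$ converges in $C^1_{\mathrm{loc}}$ to a curve $q:\R\to S$ of unit speed. Near each of its points, $q$ solves $\ddot q=\pm\beta\nabla w(q)$, with the data $w$ and $\beta$ of that point. So $q$ is analytic. Being bounded, it contains no straight segment.

At $x_0$ this shows that $\beta\neq0$, and that $\nabla w\neq0$ at points of $w^{-1}(0)$ arbitrarily close to $x_0$. Thus $w$ takes both signs near $x_0$. By Proposition~\ref{p:speed}(ii), we have $\Delta(w)\geq0$ for both signs of $w$, so $\Delta$ cannot have odd order. Therefore $\lambda$ is meromorphic, and $\varphi$ is analytic at $0$ with $\varphi'(0)=\beta$. The function $\tilde u:=\varphi(w)$ is analytic on a ball $B$ around $x_0$. It satisfies \eqref{e:shell}, and it agrees with $u$ on $B\cap W\cap\{w>0\}$.

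\emph{Step 3: $S$ is a regular level of the extension.}
Proposition~\ref{p:critical} applies to $\tilde u$ and provides a dense open set $B'\subset B$. In Step~2 we may choose $q_j(0)\in B'\cap W\cap\{w>0\}$. The limit $q$ is not straight near $x_0$, and so $\nabla\tilde u(x_0)\neq0$.

The smooth surface $w^{-1}(0)$ thus cuts a small neighborhood of $x_0$ into two connected halves. Neither half meets $S$, so the half $\{w>0\}$ lies in $\Omega$, and $S=w^{-1}(0)$ near $x_0$. Hence $S$ is a closed connected analytic surface. By the Jordan--Brouwer theorem, the connected set $\Omega$ lies on one side of it only. The local extensions $\tilde u$ agree with $u$ on that side, so they glue to an analytic submersion near $S$ satisfying \eqref{e:shell}. This extends the shell beyond $T$.
\end{proof}

We also use the following consequence of a theorem of Borel and Haefliger \cite{BH}: a compact real analytic set $Z$ of dimension $d$ satisfies $H_d(Z;\Z/2)\neq0$.

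\begin{proof}[Proof of Theorem~\ref{t:global}]
The compact component has a compact neighborhood whose boundary does not meet its level set. A nearby regular value attained in this neighborhood gives a closed level. The gradient points out of the compact region $K$ that this level bounds, so the minimum of $U$ over $K$ is attained only in the interior. We normalize this minimum to be $0$. Let $Z$ be a connected component of $K\cap U^{-1}(0)$. It is a compact analytic set of dimension at most two.

Suppose that $\dim Z=2$. By Alexander duality, $\R^3\setminus Z$ has a bounded component $D$, which lies in $K$. For a small regular value $c>0$, the set $D\cap\{U\geq c\}$ is compact and non-empty. At its farthest point from the origin, $\nabla U$ points toward the origin. This contradicts Lemma~\ref{l:farthest}.

Suppose that $\dim Z=1$. The set $Z$ contains no segment, for otherwise it would contain a whole line. So Lemma~\ref{l:tube} applies near a smooth point of $Z$. It gives $C\not\equiv0$, and Proposition~\ref{p:speed} provides the polynomial $p$. It also gives a generic point $x$, on a closed level near $Z$, and a unit vector $e\in T_x$ with $C(e)=0$ and $Q(e)<0$. By Proposition~\ref{p:speed}(iii),(iv), we must have $\deg p\leq2$.

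For small $c>0$, the component $K'$ of $\{U\leq c\}$ containing $Z$ is a compact manifold that retracts onto $Z$. Hence $H_1(K';\Z/2)\neq0$. Each boundary component of $K'$ is a closed level, and it encloses $K'$ because $\nabla U$ points outward. So there is only one boundary component, and $K'$ is the region that it bounds. This contradicts Proposition~\ref{p:contractible}.

Therefore $Z$ is a single point $x_0$, which is a strict local minimum. By Theorem~\ref{t:local}, the analytic vector field $(x-x_0)\times\nabla U(x)$ vanishes near $x_0$. It then vanishes on $\R^3$, and $U$ is radial.
\end{proof}

\subsection{Helical Levi potentials}
We now perturb the potential $r^2/2$ among the functions of $r$ and $\vartheta:=\theta-z$. We look for level surfaces
\begin{equation}\label{e:graph}
r=\varrho\,(1+g(\varrho,\vartheta)),\qquad\varrho>0,
\end{equation}
with $g$ small. We set
\[
\eta:=\frac1{1+\varrho^2},\qquad a:=2\eta-3,\qquad v^2:=\varrho^2+(1-a)^2,\qquad J:=\varrho^2+1-a.
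\]
On the surface \eqref{e:graph}, consider the curves $q$ defined by $\dot\vartheta=\omega$ and $\dot\theta=\Theta$, where
\[
\omega:=a\left(\frac{1+a^{-2}v^2(2g+g^2)}{(1+g)^2+(1+r^2)g_\vartheta^2}\right)^{1/2},
\qquad
\Theta:=\frac{J+\omega}{1+r^2}.
\]
For $g=0$ they are the helices with $\dot\theta=1$ and $\dot z=1-a$. In general, using $v^2(1+\varrho^2)-J^2=a^2\varrho^2$, we find
\[
r^2\dot\theta+\dot z=J,\qquad
\|\dot q\|^2=\varrho^2g_\vartheta^2\omega^2+\frac{J^2+r^2\omega^2}{1+r^2}=v^2.
\]
Hence $\ddot q$ is orthogonal to the Killing field $\partial_\theta+\partial_z$ and to $\dot q$. These two vectors span the tangent plane, since $\omega\neq0$, so $\ddot q$ is normal to the surface. Its radial component is
\[
\ddot r-r\dot\theta^2=-\frac{\varrho E}{\partial_\varrho r},\qquad
E:=(1+g+\varrho g_\varrho)\big((1+g)\Theta^2-\omega\,\partial_\vartheta(\omega g_\vartheta)\big).
\]
Suppose that $E$ does not depend on $\vartheta$, and that the surfaces \eqref{e:graph} foliate the complement of the axis. Then the curves $q$ are level orbits of the potential
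\begin{equation}\label{e:Uhelical}
U:=\int_0^\varrho s\,E(s)\,ds .
\end{equation}

Write $g=\eta G$. The functions $\eta v^2$, $\eta J$ and $\eta(1+r^2)$ are polynomials in $\eta$ and $G$, and $\varrho g_\varrho=\eta(\varrho G_\varrho-2(1-\eta)G)$. Moreover,
\[
\Theta=\frac{1+\eta(\omega-a)}{1+(1-\eta)(2g+g^2)} .
\]
It follows that
\[
E=1+\eta\,\mathcal E(\eta,G,G_\vartheta,G_{\vartheta\vartheta},\varrho G_\varrho),
\]
where $\mathcal E$ is holomorphic near $[0,1]\times\{0\}\subset\C\times\C^4$ and real for real arguments. To first order in $g$, we have $\omega=a+(v^2/a-a)g$ and $\Theta=1+(1/a-2)g$. Therefore $\mathcal E=LG+\mathcal R(G)$, where $\mathcal R$ is at least quadratic and
\[
LG:=\varrho G_\varrho-a^2G_{\vartheta\vartheta}+(a+2/a-1)G .
\]
On the $m$-th Fourier coefficient, $L$ acts as $\varrho\partial_\varrho+\beta_m$, with
\[
\beta_m:=a^2m^2+a+2/a-1,\qquad\beta_m(0)=m^2-4,\qquad\beta_m(\infty)=9m^2-\tfrac{14}3 .
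\]
This explains the choice of $a$. The equation $LG=0$ has the solution
\[
G^*:=\varrho^3\exp\Big(-\int_0^\varrho\frac{\beta_1(s)+3}s\,ds\Big)\cos\vartheta,
\]
which is analytic on the axis and decays at infinity.

\begin{proof}[Proof of Theorem~\ref{t:helical}]
Let $\mathcal S\subset\C$ be the union of the disk $|\varrho|<\delta$ and the sector $|\arg\varrho|<\delta$. For small $\delta$, the set $\eta(\mathcal S)$ lies in a small neighborhood of $[0,1]$, and $\operatorname{Re}a^2\geq1/2$ on $\mathcal S$. Put $\chi(\varrho):=\min\{1,|\varrho|\}$. Let $\mathcal A_j$ be the real Banach space of the series $f=\sum_{m\in\Z}f_m(\varrho)e^{im\vartheta}$ such that:
\begin{itemize}
\item each $f_m$ is holomorphic on $\mathcal S$, and $f$ is real for real $\varrho$ and $\vartheta$;
\item each $\varrho^{-|m|}f_m$ is holomorphic and even near $0$;
\item $\|f\|_j:=\sum_m2^{|m|}\sup_{\mathcal S}\chi^{-j}|f_m|<\infty$.
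\end{itemize}
These norms satisfy $\|f\tilde f\|_{i+j}\leq\|f\|_i\|\tilde f\|_j$. Let $\Pi f:=f-f_0$. Let $\mathcal B_j$ be the space of the $G\in\Pi\mathcal A_j$ for which $\|G_{\vartheta\vartheta}\|_j+\|\varrho G_\varrho\|_j$ is finite, with this norm. Then $G^*\in\mathcal B_3$. By its power series expansion, $\mathcal R$ is an analytic map from a neighborhood of $0$ in $\mathcal B_3$ to $\mathcal A_6\subset\mathcal A_4$, and it vanishes to second order at $0$.

The operator $L:\mathcal B_4\to\Pi\mathcal A_4$ has a bounded right inverse $L^{-1}$, given by
\[
(L^{-1}f)_m(\varrho)=\int_0^1\exp\Big(-\int_s^1\beta_m(\sigma\varrho)\,\frac{d\sigma}\sigma\Big)f_m(s\varrho)\,\frac{ds}s .
\]
Indeed, for large $|m|$ we have $\operatorname{Re}\beta_m\geq m^2/4$, and the exponential has modulus at most $s^{m^2/4}$. For each of the finitely many remaining $m\neq0$, we have $\beta_m(0)\geq-3$ and $\beta_m(\infty)>1$. The modulus of the exponential is then at most a constant times $s\,\chi(\varrho)^4/\chi(s\varrho)^4$. In both cases,
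\[
\sup_{\mathcal S}\chi^{-4}|(L^{-1}f)_m|\leq Mm^{-2}\sup_{\mathcal S}\chi^{-4}|f_m|
\]
with $M$ independent of $m$, and the equation itself bounds $\varrho\partial_\varrho(L^{-1}f)_m$. The formula preserves the conditions defining $\mathcal A_4$, since $\beta_m=\beta_{-m}$ is even and real.

For small $\epsilon$, the map $F\mapsto-L^{-1}\Pi\mathcal R(\epsilon G^*+F)$ is a contraction of a ball of radius $O(\epsilon^2)$ in $\mathcal B_4$. With $F$ its fixed point, $G:=\epsilon G^*+F$ satisfies $\Pi\mathcal E=0$. Thus $E$ is an analytic function of $\varrho$ alone. It is uniformly close to $1$, and near $0$ it is even and equal to $1+O(\varrho^6)$.

The function $g=\eta G$ is real analytic in $\zeta=\varrho e^{i\vartheta}\in\C$. Away from $0$ this follows from the weights $2^{|m|}$. Near $0$, write $g_m=\varrho^{|m|}\tilde g_m(\varrho^2)$. The maximum principle gives $|\tilde g_m|\leq\delta^{-|m|}\sup|g_m|$ on the disk of radius $\delta^2$. So the series
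\[
g=\sum_{m\geq1}\big(\zeta^m\tilde g_m(\zeta\bar\zeta)+\bar\zeta^m\tilde g_{-m}(\zeta\bar\zeta)\big)
\]
converges when $\zeta$ and $\bar\zeta$ are replaced by independent small complex variables.

Since $g$ and $\varrho g_\varrho$ are uniformly $O(\epsilon)$, the map $\zeta\mapsto(1+g)\zeta$ is an analytic diffeomorphism of $\C$. The equation $e^{-iz}(x+iy)=(1+g)\zeta$ therefore defines $\zeta$ as an analytic function on $\R^3$, and \eqref{e:Uhelical} defines an analytic potential with level surfaces \eqref{e:graph}. Its critical set is the $z$-axis, whose points are equilibria. Every other point lies on one of the level orbits $q$. Finally, $g=\epsilon\varrho^3\cos\vartheta+O(\varrho^4)$ and $U=\varrho^2/2+O(\varrho^8)$, which gives the stated expansion.
\end{proof}

\end{document}
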